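\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathsf{T}_{0}}
\newcommand{\UMID}{\mathsf{UMID}}
\newcommand{\UMIDN}{\mathsf{UMID}_{N}}
\newcommand{\KPS}{\mathsf{KPS}}
\newcommand{\PCA}{\Pi^{1}_{2}\mbox{{\rm -CA}}}
\newcommand{\PBI}{\Pi^{1}_{2}\mbox{{\rm -CA}}+\mbox{{\rm BI}}}
\newcommand{\lfp}{\mathsf{lfp}}
\newcommand{\It}{\mathsf{It}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\rst}{\!\upharpoonright\!}
\newcommand{\bprf}{\noindent{\it Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{Uniform monotone fixed points and\\
$\Pi^{1}_{2}$-comprehension with bar induction}
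\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{R98,R99} Feferman's explicit mathematics $\T$, with uniform least fixed points for monotone operations on sets of natural numbers, is located between $\PCA$ and $\PBI$.
We show that the upper bound is attained, and that monotone operations on arbitrary classes do not exceed it.
Indeed the classical theories $\T+\UMID$ and $\PBI$ have the same $\Pi^{1}_{3}$-theorems.
In particular they prove the well-foundedness of the same computable orderings.
\end{abstract}

\section{Introduction}\label{sect:intro}

In \cite{Arai} a well-foundedness proof for a system of ordinal notations is given in
$\Sigma^{1-}_{2}\mbox{-CA}+\Pi^{1}_{1}\mbox{-CA}_{0}$.
Parameter-free $\Sigma^{1}_{2}$-comprehension serves there to unite the distinguished sets of Buchholz \cite{Buchholz} into a single set.
Proofs of this kind have a second purpose besides bounding a proof-theoretic ordinal from below.
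When they can be carried out in a framework whose sets are produced by explicit operations, they reduce a comprehension axiom to that framework.
The model case is J\"ager's proof \cite{J83} in Feferman's theory $\T$ \cite{F75,F79}.
Together with \cite{JP} it shows that $\T$ is as strong as $\Delta^{1}_{2}\mbox{-CA}+\mbox{BI}$.

Feferman \cite{F82} asked how strong $\T$ becomes when every monotone operation on classes has a least fixed point.
The bare existence of such fixed points is tied to parameter-free $\Pi^{1}_{2}$-comprehension \cite{GRS}, that is, to the level of \cite{Arai}.
For the uniform principle $\UMID$, where the fixed point is the value of an operation, the following is known.
Here $\UMIDN$ is the principle for sets of natural numbers, $\upharpoonright$ restricts induction to classes, and $\mathsf{IND}_{N}$ restores full induction on the natural numbers.
Theories are compared by proof-theoretic strength.

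\begin{theorem}\label{th:known}{\rm (Rathjen \cite{R98,R99}, see also \cite{R02}.)}
\begin{enumerate}
\item $\T\rst\,+\,\UMIDN\equiv\PCA_{0}$.
\item $\T\rst\,+\,\mathsf{IND}_{N}+\UMIDN\equiv\PCA$.
\item $\PCA\leq\T+\UMIDN\leq\PBI$.
\end{enumerate}
\end{theorem}

This leaves two questions about $\T$ itself, and as far as we know neither has been answered.
Is the upper bound in the last item attained, as expected (cf.\ \cite{R02})?
And does $\UMID$ for arbitrary classes go beyond it?
The next two theorems settle both.

\begin{theorem}\label{th:lower}
Every $\Pi^{1}_{3}$-theorem of $\PBI$ is provable in $\T+\UMIDN$.
\end{theorem}

\begin{theorem}\label{th:upper}
Every sentence of second order arithmetic provable in $\T+\UMID$ is provable in $\PBI$.
\end{theorem}

Write $|T|$ for the supremum of the order types of the computable orderings which $T$ proves to be well-founded.
The two theorems combine as follows.

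\begin{theorem}\label{th:main}
$\T+\UMIDN$, $\T+\UMID$ and $\PBI$ have the same $\Pi^{1}_{3}$-theorems. In particular
\[
|\T+\UMIDN|=|\T+\UMID|=|\PBI|.
\]
\end{theorem}

The class $\Pi^{1}_{3}$ is optimal, since $\T+\UMID$ does not prove the comprehension axiom used in \cite{Arai} (Proposition \ref{prp:sharp}).
We also obtain a description of the least level of $L$ which satisfies the $\Sigma_{1}$-theorems of Kripke-Platek set theory with $\Sigma_{1}$-Separation (Corollary \ref{cor:sigma}).

The idea behind Theorem \ref{th:lower} is this.
$\PBI$ is a theory of stable ordinals, and $\T+\UMID$ cannot produce even one of them.
A given proof, however, needs only an ordinal $\beta$ which looks stable up to $f(\beta)$, for a function $f$ depending on the rest of the proof.
If $f$ is an operation, then one monotone fixed point computes such a $\beta$ from $f$.
The fixed point unites a chain of well-orderings under end extension, much as the maximal distinguished set does in \cite{Arai}.
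The device which makes this process monotone goes back to Harrington and Kechris \cite{HK}, and its use for locally stable ordinals in explicit mathematics to \cite{GRS,R98}.

What is new in the lower bound is the treatment of bar induction.
We build monotone functionals of finite type over well-orderings, with transfinite iteration at every type, and interpret the whole theory in them.
The interpretation is the bounded form of Shoenfield's \cite{Sh} developed by Ferreira \cite{Fe09,Fe14}; see also Avigad and Towsner \cite{AT}.

For Theorem \ref{th:upper} we must iterate an arbitrary monotone operation.
This requires a name for every stage, and operations must not be able to exploit these names.
We take them from a class of atoms and admit only classes with finite support, as in Fraenkel's permutation model.
Supports and automorphisms of applicative structures have been applied to monotone fixed points by Takahashi \cite{Ta} and in \cite{GRS,R99}.
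In our model the Join axiom is kept true by blank atoms, which name nothing and which no operation can tell from the others.

Our $\T$ is classical.
Tupailo \cite{Tu} proved that the first item of Theorem \ref{th:known} holds also with intuitionistic logic.
We have not been able to do the same for Theorem \ref{th:lower}, so the result falls short of a constructive justification of $\PBI$.
We neither use nor supply a system of ordinal notations; for such systems at this level and above see \cite{R95,AraiN}.
No result of \cite{Arai} is needed.

\subsection{The theories}\label{subsec:theories}

The language of $\T$ has a partial application $xy$, and predicates $N(x)$, $\Re(a)$ and $x\eps a$.
When $\Re(a)$ holds we call $a$ a \textit{name}.
It \textit{names} $\{x:F(x)\}$ if also $\forall x(x\eps a\leftrightarrow F(x))$.
We write $a\subseteq b$ for $\forall x(x\eps a\to x\eps b)$.
The axioms are the following.

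\begin{enumerate}
\item
The individuals form a partial combinatory algebra with pairing and projections, with zero, successor and predecessor on $N$, and with definition by cases on equality.
Induction on $N$ holds for all formulas.
\item
(Elementary comprehension.)
Let $F(x,\vec y,\vec a)$ be a formula without $\Re$, in which the right-hand sides of $\eps$ are exactly the occurrences of the free variables $\vec a$.
If $\vec a$ are names, then $\mathsf{c}_{F}(\vec y,\vec a)$ names $\{x:F(x,\vec y,\vec a)\}$.
\item
(Join.)
If $a$ is a name and $fx$ is a name for every $x\eps a$, then $\mathsf{j}(a,f)$ names $\{(x,y):x\eps a\land y\eps fx\}$.
\item
(Inductive generation.)
Call $F$ progressive if
\[
\forall x\eps a\,[\forall y((y,x)\eps b\to F(y))\to F(x)].
\]
If $a,b$ are names, then $\mathsf{i}(a,b)$ names a progressive class, and every progressive formula holds throughout this class.
\end{enumerate}

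An operation $f$ is \textit{monotone} if it sends names to names, and $a\subseteq b$ implies $fa\subseteq fb$ for all names $a,b$.
The axiom $\UMID$ says, for monotone $f$, that $\lfp(f)$ is a name, that $f(\lfp(f))\subseteq\lfp(f)$, and that $\lfp(f)\subseteq a$ for every name $a$ with $fa\subseteq a$.
It follows that $f(\lfp(f))$ and $\lfp(f)$ name the same class.

$\UMIDN$ is the same axiom with `name' read as `name of a subclass of $N$'.
It is obtained from $\UMID$ by applying $\lfp$ to $\lambda a.f(a\cap N)$.
In sentences of second order arithmetic, set variables range over names of subclasses of $N$.

Let $\KPS$ be Kripke-Platek set theory with Infinity, Foundation for all formulas, and $\Sigma_{1}$-Separation.
Over the other axioms, $\Delta_{0}$-Collection and $\Sigma_{1}$-Separation together are equivalent to the schema
\begin{equation}\label{eq:SB}
\exists z\,\forall y\,\forall v\in u\,[\varphi(v,\vec w,y)\to\exists y'\in z\,\varphi(v,\vec w,y')]
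\qquad(\varphi\in\Delta_{0}).
\end{equation}
To get (\ref{eq:SB}), separate the $v\in u$ which have a witness, and collect witnesses for them. The converse is immediate.
We use the following known fact.

\begin{theorem}\label{th:KPS}{\rm (See \cite{R95,R99}.)}
$\KPS$ and $\PBI$ prove the same sentences of second order arithmetic.
\end{theorem}

Section \ref{sect:model} constructs a model of $\T+\UMID$ in $\KPS$ and proves Theorem \ref{th:upper}.
Section \ref{sect:lower} develops the functionals and proves Theorem \ref{th:lower}.
We write IH for the induction hypothesis.

\section{A model for uniform fixed points}\label{sect:model}

Until Proposition \ref{prp:sharp} we argue in $\KPS$.

\subsection{Atoms and supports}

A \textit{colour} is a subset of $\omega$ or the symbol $*$.
For each colour fix an $\omega$-sequence of \textit{atoms} of that colour, say the tagged pairs of the colour and a natural number.
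Atoms of colour $*$ are \textit{blank}.
Let $U$ be the class generated from the natural numbers and the atoms by a free pairing $(x,y)$.

We make $U$ an applicative structure in the usual way \cite{F79}.
The constants and their partial applications are represented by tuples with distinct numerical tags.
The relation $xy\simeq z$ is the least one closed under the equations in the first group of axioms, and $N$ is $\omega$.
The constants $\mathsf{c}_{F},\mathsf{j},\mathsf{i},\lfp$ and one further symbol $\mathsf{n}$ act as free constructors.
Thus they are injective with disjoint ranges, and each value contains exactly the atoms of its argument.

By a \textit{permutation} we mean a permutation of the atoms which moves only finitely many of them. It need not preserve colours.
A computation is finite, and can only copy and compare atoms.
Hence application is $\Delta_{1}$, every atom of $xy$ occurs in $x$ or in $y$, and each permutation extends to an automorphism of $U$.

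\begin{definition}
{\rm
Let $u\in U$.
\begin{enumerate}
\item
A \textit{$u$-permutation} fixes every atom of $u$. The orbits of these permutations are the \textit{$u$-orbits}.
A class is \textit{supported by $u$} if it is a union of $u$-orbits.
\item
$tp(u,x)$ is the G\"odel number of the expression obtained from $(u,x)$ by numbering its atoms in order of first occurrence.
We identify the $u$-orbit of $x$ with $tp(u,x)$, and write $Tp(u)\subseteq\omega$ for the set of $u$-orbits.
For $r\subseteq\omega$ put $[u,r]=\{x:tp(u,x)\in r\}$.
\item
For $o\in Tp(u)$, $x_{u,o}$ is the member of $o$ whose atoms outside $u$ are, in order of first occurrence, the first blank atoms not occurring in $u$.
\end{enumerate}
}
\end{definition}

A class supported by $u$ is $[u,r]$ for a unique $r\subseteq Tp(u)$, and we always handle it through this set $r$.
For every permutation $\pi$ we have $Tp(\pi u)=Tp(u)$ and
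\begin{equation}\label{eq:equiv}
\pi[u,r]=[\pi u,r].
\end{equation}
So permutations which agree on the atoms of $u$ act alike on classes supported by $u$.

Let $U_{u}$ be the set of those elements whose atoms are blank or occur in $u$.
If $\vec A$ are supported by $u$, then $U_{u}$ is an elementary substructure of $U$ with application, $N$ and $\vec A$.
Indeed a witness can be moved into $U_{u}$ by a $u$-permutation which fixes finitely many given elements of $U_{u}$.
Thus a class defined elementarily from $\vec A$ and parameters in $u$ is supported by $u$, and its set of orbits can be read off from the satisfaction relation of $U_{u}$.

\subsection{Names}

For a sequence of sets $r_{\xi}$ let $r_{<\xi}=\bigcup_{\eta<\xi}r_{\eta}$.

\begin{definition}\label{df:names}
{\rm
The relation `$t$ names $A$', where $A$ is supported by $t$, is generated by the following clauses.
\begin{enumerate}
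\item[(N1)]
If $c$ is an atom of colour $r\subseteq\omega$, then $\mathsf{n}(c,u)$ names $[u,r]$.
\item[(N2)]
If $\vec a$ name $\vec A$, then $\mathsf{c}_{F}(\vec y,\vec a)$ names $\{x:F(x,\vec y,\vec A)\}$.
\item[(N3)]
Let $u=(a,f)$ and let $a$ name $A$.
Suppose that for every $u$-orbit $o\subseteq A$ the value $fx_{u,o}$ is defined and names a class $B_{o}$.
Then $\mathsf{j}(a,f)$ names the union of the $u$-orbits of the pairs $(x_{u,o},y)$ with $y\in B_{o}$.
\item[(N4)]
Let $u=(a,b)$ and let $a,b$ name $A,B$.
For $u$-orbits put $o'\prec o$ iff $(y,x)\in B$ for some $y\in o'$ and $x\in o$.
Let $W_{\xi}$ be the set of orbits $o\subseteq A$ all of whose $\prec$-predecessors are in $W_{<\xi}$.
If $W_{\gamma}\subseteq W_{<\gamma}$, then $\mathsf{i}(a,b)$ names $[u,W_{<\gamma}]$.
\item[(N5)]
For $r\subseteq Tp(f)$ put $\nu(f,r)=\mathsf{n}(c,f)$, where $c$ is the first atom of colour $r$ not occurring in $f$.
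Let $(r_{\xi})_{\xi\leq\gamma}$ be subsets of $Tp(f)$ such that $f\nu(f,r_{<\xi})$ names $[f,r_{\xi}]$ for each $\xi\leq\gamma$, and let $\gamma$ be least with $r_{\gamma}\subseteq r_{<\gamma}$.
Then $\lfp(f)$ names $[f,r_{<\gamma}]$.
\end{enumerate}
}
\end{definition}

Formally, a \textit{derivation} is a set of pairs $(t,r)$ with ordinals assigned to them, each of which follows by a clause from pairs with smaller ordinals.
Then $t$ names $[t,r]$ iff $(t,r)$ occurs in a derivation.
This relation is $\Sigma_{1}$, and it is closed under the clauses by $\Sigma$-Collection.
Induction on derivations is available for all formulas.

\begin{lemma}\label{lem:names}
\begin{enumerate}
\item\label{lem:names.1}
An element of $U$ names at most one class.
\item\label{lem:names.2}
Suppose that $t$ names $A$, and that $\pi$ preserves the colour of every non-blank atom of $t$.
Then $\pi t$ names $\pi A$.
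\end{enumerate}
\end{lemma}
\bprf
Both parts are proved by induction on derivations.

(\ref{lem:names.1}).
An element falls under at most one clause.
By IH the classes in the premises are determined, and in (N5) so is the whole sequence.

(\ref{lem:names.2}).
For (N1), $\pi c$ has the colour of $c$, and (\ref{eq:equiv}) applies.
In (N2) and (N4) the premises concern subterms of $t$, and the constructions commute with $\pi$.

Consider (N3).
By IH $\pi a$ names $\pi A$.
For each orbit $o\subseteq A$ choose a permutation $\pi_{o}$ which agrees with $\pi$ on the atoms of $u$ and sends $x_{u,o}$ to $x_{\pi u,o}$.
Every non-blank atom of $fx_{u,o}$ occurs in $u$.
So by IH $(\pi f)x_{\pi u,o}=\pi_{o}(fx_{u,o})$ names $\pi_{o}B_{o}$.
Hence (N3) applies to $\pi t$, and it yields $\pi A'$ for the class $A'$ named by $t$, because $\pi_{o}$ and $\pi$ act alike on classes supported by $u$.

Consider (N5).
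For each $\xi\leq\gamma$ choose $\pi_{\xi}$ which agrees with $\pi$ on the atoms of $f$ and sends $\nu(f,r_{<\xi})$ to $\nu(\pi f,r_{<\xi})$.
It preserves the colour of the additional atom.
By IH and (\ref{eq:equiv}), $(\pi f)\nu(\pi f,r_{<\xi})$ names $[\pi f,r_{\xi}]$.
So the same sequence $(r_{\xi})_{\xi\leq\gamma}$ serves for $\lfp(\pi f)$.
\eprf

\subsection{The axioms in the model}

\noindent{\it Proof} of Theorem \ref{th:upper}.
Interpret $\Re(t)$ as `$t$ names some class', and $x\eps t$ as `$t$ names a class containing $x$'.
The first group of axioms holds by construction and by Foundation.
Elementary comprehension holds by (N2).

\medskip
\noindent{\bf Join}.
Let $a$ name $A$, let $fx$ be a name for all $x\in A$, and put $u=(a,f)$.
The class $A$ is supported by $u$, so it contains $x_{u,o}$ for each $u$-orbit $o$ which meets it.
Hence (N3) applies.
If $\pi$ is a $u$-permutation, then it fixes all non-blank atoms of $fx_{u,o}$.
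By Lemma \ref{lem:names}, $f(\pi x_{u,o})$ names $\pi B_{o}$ and nothing else.
So the class in (N3) consists exactly of the pairs $(x,y)$ with $x\in A$ and $y\eps fx$.

\medskip
\noindent{\bf Inductive generation}.
Use the notation of (N4).
By (\ref{eq:SB}) there is a $\gamma$ such that every orbit in some $W_{\xi}$ is in $W_{<\gamma}$.
So $\mathsf{i}(a,b)$ names $I=[u,W_{<\gamma}]$.

Let $x\in A$, and suppose that $I$ contains every $y$ with $(y,x)\in B$.
Since $B$ is supported by $u$, each orbit $o'\prec tp(u,x)$ contains such a $y$.
Thus $tp(u,x)\in W_{\gamma}$ and $x\in I$.
Hence $I$ is progressive.
A progressive formula holds on each $[u,W_{\xi}]$, by induction on $\xi$.

\medskip
\noindent{\bf Uniform fixed points}.
Let $f$ be monotone in the model and $r\subseteq Tp(f)$.
For any atom $c$ of colour $r$, $f(\mathsf{n}(c,f))$ names a class $B$.
By monotonicity $B$ does not depend on $c$.
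Given an $f$-permutation $\pi$, choose such a $c$ fixed by $\pi$.
Then $\pi$ fixes every atom of $f(\mathsf{n}(c,f))$, and so $\pi B=B$.
Therefore $B=[f,\Psi(r)]$ for a unique $\Psi(r)\subseteq Tp(f)$.

The function $\Psi$ is $\Sigma_{1}$ and is defined on all subsets of $Tp(f)$.
Define $r_{\xi}=\Psi(r_{<\xi})$ by $\Sigma$-recursion.
By (\ref{eq:SB}) there is a least $\gamma$ with $r_{\gamma}\subseteq r_{<\gamma}$.
By (N5), $\lfp(f)$ names $[f,r_{<\gamma}]$, the class which is also named by $\nu(f,r_{<\gamma})$.
Monotonicity shows that $f(\lfp(f))$ names $[f,r_{\gamma}]$, which is included in $[f,r_{<\gamma}]$.
If $a$ is a name with $fa\subseteq a$, then induction on $\xi$ and monotonicity show that every element of $[f,r_{\xi}]$ belongs to $a$.
Thus $\UMID$ holds.

\medskip
Finally every subset of $\omega$ has a name by (N1), and every named subclass of $\omega$ is a set.
So the model interprets each sentence of second order arithmetic as itself.
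Now apply Theorem \ref{th:KPS}.
\eprf

Parameter-free $\Sigma^{1}_{2}$-comprehension follows from $\Sigma^{1}_{3}$-theorems of $\PBI$.
So the next proposition shows that Theorem \ref{th:lower} fails for $\Sigma^{1}_{3}$.
Its proof uses divergence witnesses as in $E$-recursion, cf.\ \cite{Sacks}.

\begin{proposition}\label{prp:sharp}
$\T+\UMID$ does not prove parameter-free $\Sigma^{1}_{2}$-comprehension.
\end{proposition}
\bprf
Argue in $L$, and let $\delta$ be least with $L_{\delta}\prec_{\Sigma_{1}}L$.
The set $L_{\delta}$ is admissible and $\Sigma^{1}_{2}$-correct, and its reals are the $\Delta^{1}_{2}$ reals \cite[Chapter V]{Ba}.
So parameter-free $\Sigma^{1}_{2}$-comprehension fails in it.

Build the model inside $L_{\delta}$.
We used $\Sigma_{1}$-Separation only to find the ordinals $\gamma$ in (N4) and (N5).
In (N4) the existence of $\gamma$ is a true $\Sigma_{1}$-statement, and so it holds in $L_{\delta}$.

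To treat (N5), we first show that `$t$ is not a name' is $\Sigma_{1}$ in $L$.
Say that $t$ \textit{calls} the following elements.
\begin{itemize}
\item $\mathsf{c}_{F}(\vec y,\vec a)$ calls each of $\vec a$, and $\mathsf{i}(a,b)$ calls $a$ and $b$.
\item $\mathsf{j}(a,f)$ calls $a$. If $a$ is a name, it also calls the values $fx_{u,o}$ in (N3).
\item $\lfp(f)$ calls $f\nu(f,r_{<\xi})$, provided that the sets $r_{\eta}$ in (N5) exist and satisfy $r_{\eta}\not\subseteq r_{<\eta}$ for all $\eta<\xi$.
\end{itemize}
Say that $t$ is \textit{stuck} if it has none of the forms in Definition \ref{df:names}, or one of the applications just listed is undefined, or $t=\lfp(f)$ calls a name of a class not supported by $f$.
Both notions are $\Sigma_{1}$.

A name is not stuck, and it calls only names with smaller ordinals in its derivation.
Conversely, an element which is not stuck and calls only names is a name.
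Hence $t$ is not a name iff some sequence of successive calls from $t$ is infinite or ends in a stuck element.
This condition is $\Sigma_{1}$.

Now let $f$ be monotone in the model built in $L_{\delta}$, and suppose that $\lfp(f)$ is not a name in $L$.
Then for some $r\subseteq Tp(f)$ the value $f\nu(f,r)$ is undefined, or is not a name, or names a class not supported by $f$.
This statement is $\Sigma_{1}$ in $f$, so there is such an $r$ in $L_{\delta}$.
But we saw above that $\Psi$ is total there.
Hence $\lfp(f)$ is a name in $L$, and so in $L_{\delta}$.
The rest of the verification is unchanged.
\eprf

\section{Well-foundedness proofs with monotone fixed points}\label{sect:lower}

In this section we argue in $\T+\UMIDN$.
Definition by cases is needed only on $N$.
A \textit{set of numbers} is a named subclass of $N$, and $\langle n,m\rangle$ is a primitive recursive bijective pairing.
An object is \textit{explicit} in given data if it, or a name for it, is the value of a fixed closed term at these data.
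Sets among the data are given by names.

\subsection{Codes}

A \textit{code} is a name of a reflexive well-ordering of a set of numbers.
We write $|a|$ for the order type of a code $a$, and $a\rst m$ for its initial segment below $m$.
The code $a+1$ has one new last point.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{lem:basic.1}
For each $\Pi^{1}_{1}$-formula $F(n,\vec X)$, the set $\{n:F(n,\vec X)\}$ is explicit in $\vec X$.
\item\label{lem:basic.2}
Suppose that a formula holds of a code $a$ whenever it holds of all codes $b$ with $|b|<|a|$.
Then it holds of all codes.
\item\label{lem:basic.3}
Let $u$ be a set of numbers, and let $pn$ be a code for each $n\in u$.
Then a code for $\sup_{n\in u}|pn|$ is explicit in $u,p$.
\end{enumerate}
\end{lemma}
\bprf
(\ref{lem:basic.1}).
Arithmetical sets are explicit by elementary comprehension.
By the Kleene normal form, $F(n,\vec X)$ says that a tree $T_{n}$, arithmetical in $\vec X$, has no infinite path.
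Apply $\mathsf{i}$ to the disjoint union of these trees, with children as predecessors.
An accessible node lies on no path, by induction.
From an inaccessible node there is a leftmost path through inaccessible nodes, and it is arithmetical in the accessible part.
So $F(n,\vec X)$ holds iff the root of $T_{n}$ is accessible.

In particular the sets of numbers satisfy $\Pi^{1}_{1}\mbox{-CA}_{0}$, and any two well-orderings are comparable.

(\ref{lem:basic.2}).
Let $c=a+1$.
The accessible part of the strict ordering of $c$ is a progressive set, so it is the whole field.
Use induction along it for the statement that the formula holds of all codes of type $|c\rst m|$.

(\ref{lem:basic.3}).
Form the join of the $pn$.
Give the pair $\langle n,m\rangle$ the height $|(pn)\rst m|$.
Comparison of heights is $\Pi^{1}_{1}$.
Keep the numerically least pair of each height, and order these pairs by height.
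\eprf

Greek letters range over order types of codes.
If the value of an operation $g$ at a code $a$ depends only on $\xi=|a|$, up to extensional equality or up to order type, we denote it by $g(\xi)$.

\subsection{Stationary points}

The following lemma is the only place where $\UMIDN$ is used.

\begin{lemma}\label{lem:stat}
Let $g$ send codes to sets of numbers, so that $|a|\leq|b|$ implies $ga\subseteq gb$.
Then there is a least ordinal $\xi$ with $g(\xi+1)\subseteq g(\xi)$, and a code for it is explicit in $g$.
\end{lemma}
\bprf
Call $\eta$ \textit{active} if $g(\zeta+1)\not\subseteq g(\zeta)$ for all $\zeta\leq\eta$.
For active $\eta$ put
\[
n_{\eta}=\min(g(\eta+1)\setminus g(\eta)),
\qquad
D_{\eta}=\{\langle n_{\zeta},n_{\zeta'}\rangle:\zeta\leq\zeta'\leq\eta\}.
\]
If $\zeta<\eta$, then $n_{\zeta}\in g(\eta)$ and $n_{\eta}\notin g(\eta)$.
So the $n_{\eta}$ are distinct, and $D_{\eta}$ is a well-ordering of type $\eta+1$.

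For a set $Y$ of numbers let $Y_{n}=\{m:\langle n,m\rangle\in Y\}$.
Call $\eta$ \textit{$Y$-correct} if it is active and $Y_{n_{\eta}}=D_{\eta}$.

Let $b$ be a code for the ordered sum of those $Y_{n}$ which are well-orderings, followed by one more point.
It is explicit in $Y$ by Lemma \ref{lem:basic}.
The last ordinal below $|b|$ is not $Y$-correct, since no $Y_{n}$ is a well-ordering of type $|b|$.
By Join, the families $g(b\rst m)$ and $g((b\rst m)+1)$, for $m$ in the field of $b$, are explicit in $g,Y$.
For ordinals below $|b|$, all the notions just defined are arithmetical in these families, $b$ and $Y$.
So there is a least ordinal $\xi(Y)$ which is not $Y$-correct, and a code for it is explicit in $g,Y$.

Call $Y$ \textit{spoiled} if $\xi=\xi(Y)$ is active and $Y_{n_{\xi}}\not\subseteq D_{\xi}$.
Define $\Phi(Y)$ by its sections:
\[
\Phi(Y)_{n}=
\begin{cases}
D_{\eta} & \text{if $n=n_{\eta}$ for an active $\eta\leq\xi(Y)$,}\\
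N & \text{if there is no such $\eta$ and $Y$ is spoiled,}\\
\emptyset & \text{otherwise.}
\end{cases}
\]
This set is explicit in $g,Y$, and it depends only on the extension of $Y$.
We show that $Y\subseteq Y'$ implies $\Phi(Y)\subseteq\Phi(Y')$.

\medskip
\noindent{\bf Case 1}. $Y$ is not spoiled and $\xi(Y)\leq\xi(Y')$.
Then every non-empty section of $\Phi(Y)$ is the same in $\Phi(Y')$.

\medskip
\noindent{\bf Case 2}. $Y$ is spoiled or $\xi(Y')<\xi(Y)$.
We claim that $\xi(Y')\leq\xi(Y)$ and that $Y'$ is spoiled.
If $Y$ is spoiled, then $\xi(Y)$ is not $Y'$-correct, so $\xi(Y')\leq\xi(Y)$; and $Y'$ is spoiled if equality holds.
If $\eta=\xi(Y')<\xi(Y)$, then $\eta$ is active and $Y'_{n_{\eta}}$ properly includes $Y_{n_{\eta}}=D_{\eta}$, so again $Y'$ is spoiled.
This proves the claim.
Now $\Phi(Y)$ and $\Phi(Y')$ agree on the sections $n_{\eta}$ with $\eta\leq\xi(Y')$, and all other sections of $\Phi(Y')$ are $N$.

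\medskip
By $\UMIDN$ a set $I$ with $\Phi(I)=I$ is explicit in $g$.
If $\xi=\xi(I)$ were active, then $I_{n_{\xi}}=\Phi(I)_{n_{\xi}}=D_{\xi}$, and $\xi$ would be $I$-correct.
So $\xi(I)$ is not active, while all smaller ordinals are.
It is the required ordinal.
\eprf

\subsection{Monotone functionals}

Fix a set $Z$ of numbers, given by a name.
As in \cite[VII.3 and VII.4]{Simpson}, we speak of hereditarily countable sets through well-founded trees which code them, and we form the levels $L_{\alpha}[Z]$ of the constructible hierarchy relative to the predicate $Z$.
We write $L_{\alpha}$ for $L_{\alpha}[Z]$, and $L_{a}$ for $L_{|a|}$.

Only the following standard facts are needed.
The levels are transitive and increasing, and members of $L_{\alpha}$ have rank below $\alpha$.
The level $L_{\alpha+1}$ contains every subset of $L_{\alpha}$ definable over it, and $\omega,Z\in L_{\omega+1}$.
Members of $L_{a}$ are denoted by numbers, namely by the terms of the ramified language over the field of $a$.
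For $\varphi\in\Delta_{0}$, the statement
\[
\mbox{$k$ denotes a tuple $\vec x$ from $L_{a}$, and $\exists y\in L_{b}\,\varphi(\vec x,y)$}
\]
is $\Pi^{1}_{1}$ in $k,a,b,Z$.

\begin{definition}
{\rm
\textit{Types} are built from $o$ by $\times$ and $\to$.
For each type $\sigma$ we define formulas $x\in M_{\sigma}$ and $x\leq_{\sigma}y$.
\begin{enumerate}
\item
$M_{o}$ consists of the codes, and $a\leq_{o}b$ iff $|a|\leq|b|$.
\item
$M_{\sigma\times\tau}$ consists of the pairs from $M_{\sigma}$ and $M_{\tau}$, ordered coordinatewise.
\item
$f\in M_{\sigma\to\tau}$ iff $f$ sends $M_{\sigma}$ into $M_{\tau}$ and preserves $\leq$.
Also $f\leq_{\sigma\to\tau}g$ iff $fx\leq_{\tau}gx$ for all $x\in M_{\sigma}$.
\end{enumerate}
}
\end{definition}

From now on a variable of type $\sigma$ ranges over $M_{\sigma}$.
Any typed $\lambda$-term with constants and variables from $M$ has a value in $M$, and the value is monotone in the variables.
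This follows by induction on the term.

Lemma \ref{lem:basic}(\ref{lem:basic.3}) extends pointwise to all types.
So if $pn\in M_{\sigma}$ for each $n$ in a set $u$ of numbers, then a least upper bound $\sup_{n\in u}pn\in M_{\sigma}$ is explicit in $u,p$.
In particular every type has a least element $0$ and a monotone operation $\max$.

By the recursion theorem there is, for each type $\sigma$, a closed term $\It$ with
\begin{equation}\label{eq:It}
\It(G,c)\simeq G\Bigl(\sup_{m}\It(G,c\rst m)\Bigr),
\end{equation}
where $m$ ranges over the field of $c$.

\begin{lemma}\label{lem:It}
$\It\in M_{(\sigma\to\sigma)\times o\to\sigma}$.
\end{lemma}
\bprf
We show by induction on $|c'|$ that, whenever $G\leq G'$ and $c\leq c'$, the values $\It(G,c)$ and $\It(G',c')$ are in $M_{\sigma}$ and $\It(G,c)\leq\It(G',c')$.
The induction is available by Lemma \ref{lem:basic}(\ref{lem:basic.2}).

By IH the two suprema in (\ref{eq:It}) exist.
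Each $c\rst m$ has the order type of some $c'\rst m'$, so by IH the first supremum is at most the second.
Now apply $G\leq G'$.
\eprf

\begin{definition}
{\rm
Let $\varphi(\vec x,y)\in\Delta_{0}$, $a\in M_{o}$ and $f\in M_{o\to o}$.
An ordinal $\beta\geq|a|$ is \textit{$(\varphi,a,f)$-stable} if for all $\vec x\in L_{a}$
\[
\exists y\in L_{f(\beta+1)}\,\varphi(\vec x,y)\ \to\ \exists y\in L_{\beta}\,\varphi(\vec x,y).
\]
}
\end{definition}

\begin{lemma}\label{lem:J}
For each $\varphi\in\Delta_{0}$ there is a $J_{\varphi}\in M_{o\times(o\to o)\to o}$, explicit in $Z$, such that $J_{\varphi}(a,f)$ is a code for the least $(\varphi,a,f)$-stable ordinal.
\end{lemma}
\bprf
Put $G=\lambda b.\max(a,f(b+1))$ and $H=\lambda c.\It(G,c)$.
By Lemma \ref{lem:It}, $H\in M_{o\to o}$.
Hence (\ref{eq:It}) gives $H(\xi)\geq|a|$ and $H(\xi+1)=G(H(\xi))$.

Let $gc$ be the set of numbers which denote a tuple $\vec x$ from $L_{a}$ with $\exists y\in L_{Hc}\,\varphi(\vec x,y)$.
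It is explicit by Lemma \ref{lem:basic}(\ref{lem:basic.1}), and it increases with $|c|$.
Lemma \ref{lem:stat} yields, explicitly, a code for a $\xi$ with $g(\xi+1)\subseteq g(\xi)$.
Since $H(\xi+1)\geq f(H(\xi)+1)$, the ordinal $H(\xi)$ is stable.

Let $b$ be the resulting code for $H(\xi)$.
By Join and Lemma \ref{lem:basic}(\ref{lem:basic.1}), the set of $m$ for which $|b\rst m|$ is stable is explicit.
Let $J_{\varphi}(a,f)$ be the restriction of $b$ to the points which precede every such $m$.
It codes the least stable ordinal.

If $a\leq a'$ and $f\leq f'$, then every $(\varphi,a',f')$-stable ordinal is $(\varphi,a,f)$-stable.
Hence $J_{\varphi}$ is monotone.
\eprf

By a \textit{term} we now mean a typed $\lambda$-term whose constants are $0$, $\max$, the successor, a code for $\omega$, and the functionals $\It$ and $J_{\varphi}$.

\subsection{The interpretation}

Formulas of set theory are built from $\Delta_{0}$-formulas by $\lnot$, $\lor$ and $\forall$.
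Bounded quantifiers are primitive inside $\Delta_{0}$-formulas, and $\exists$ abbreviates $\lnot\forall\lnot$.

To each formula $A(\vec x)$ we attach a tuple $b$ of \textit{challenge} variables, a tuple $c$ of \textit{response} variables, and a formula $A_{*}(b;c;\vec x)$ of $\T$.
Tuples may be empty.
Application, abstraction and $\leq$ are extended to tuples as usual, and a non-empty tuple is regarded as an element of a product type.

\begin{definition}
{\rm
If $A$ is $\Delta_{0}$, both tuples are empty and $A_{*}$ is $A$.
Given $A_{*}(b;c)$ and $B_{*}(d;h)$, and with $e$ of type $o$, put
\begin{align*}
(A\lor B)_{*}(b,d;c,h)&:\Leftrightarrow A_{*}(b;c)\lor B_{*}(d;h),\\
(\lnot A)_{*}(f;b)&:\Leftrightarrow\exists b'\leq b\,\lnot A_{*}(b';fb'),\\
(\forall x\,A)_{*}(e,b;c)&:\Leftrightarrow\forall x\in L_{e}\,A_{*}(b;c;x).
\end{align*}
A tuple $t$ of closed terms is a \textit{bound} for $A(\vec x)$ if $\T+\UMIDN$ proves that, for every $Z$, every code $a$ and every challenge $b$,
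\[
\forall\vec x\in L_{a}\,A_{*}(b;tab;\vec x).
\]
}
\end{definition}

On $\Delta_{0}$-formulas the clauses for $\lor$ and $\lnot$ agree with the first clause.
Induction on $A$ gives
\begin{equation}\label{eq:mon}
A_{*}(b;c)\land c\leq c'\to A_{*}(b;c').
\end{equation}
For $D\in\Delta_{0}$, unfolding the definition gives
\begin{align}
(\exists y\,D)_{*}(\,;c)&\leftrightarrow\exists y\in L_{c}\,D,\label{eq:S1}\\
(\exists z\forall y\,D)_{*}(f;c)&\leftrightarrow\exists c'\leq c\,\exists z\in L_{c'}\,\forall y\in L_{fc'}\,D.\label{eq:S2}
\end{align}

\begin{lemma}\label{lem:sound}
Every theorem of $\KPS$ has a bound.
\end{lemma}
\bprf
We use Shoenfield's calculus \cite{Sh}, whose logical axioms and rules appear in Cases 1 to 5.
The remaining axioms and the Foundation rule appear in Cases 6 to 8.
The proof is by induction on derivations.
We suppress $a$ and $\vec x$ where they are only passed on.
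Since $a$ can be replaced by $a+1$, a variable which is free in a premise but not in the conclusion can be given the value $\emptyset$.

\medskip
\noindent{\bf Case 1}. The axiom $\lnot A\lor A$.
To the challenge $f,b$ respond with $b,fb$.

\medskip
\noindent{\bf Case 2}. The axiom $\lnot\forall x\,A\lor A(y)$.
Let $y\in L_{a}$.
To the challenge $f,b$ respond with $(a,b)$ and $fab$.
If $A_{*}(b;fab;y)$ fails, then $(a,b)$ itself witnesses the first disjunct.

\medskip
\noindent{\bf Case 3}. The rules of expansion, association and contraction.
To pass from $A$ to $B\lor A$, respond to $B$ with $0$.
Association only rearranges tuples.
If $A_{*}(b;tbd)\lor A_{*}(d;sbd)$ for all $b,d$, then $A_{*}(b;\max(tbb,sbb))$ by (\ref{eq:mon}).

\medskip
\noindent{\bf Case 4}. The cut from $A\lor B$ and $\lnot A\lor C$ to $B\lor C$.
By IH there are $t,s,r,q$ such that for all $b,d,f,h$
\[
A_{*}(b;tbd)\lor B_{*}(d;sbd),
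\qquad
\exists b'\leq rfh\,\lnot A_{*}(b';fb')\ \lor\ C_{*}(h;qfh).
\]
Given $d,h$, put $f=\lambda b.tbd$.
Suppose that $C_{*}(h;qfh)$ fails.
Then $A_{*}(b';tb'd)$ fails for some $b'\leq rfh$, and so $B_{*}(d;sb'd)$.
As $s$ is monotone, (\ref{eq:mon}) gives $B_{*}(d;s(rfh)d)$.
Respond with $s(rfh)d$ and $qfh$.

\medskip
\noindent{\bf Case 5}. The rule from $A(x)\lor B$ to $\forall x\,A\lor B$, where $x$ is not free in $B$.
Let $t,s$ be a bound for the premise.
Given $a$ and a challenge $e,b,d$, put $a'=\max(a,e)$, and respond with $ta'bd$ and $sa'bd$.
If $B_{*}(d;sa'bd)$ fails, then $A_{*}(b;ta'bd;x)$ for every $x\in L_{e}$.

\medskip
\noindent{\bf Case 6}.
The axioms of Equality, Extensionality, Pair, Union, Infinity and $\Delta_{0}$-Separation, and the following laws of bounded quantifiers, for $D\in\Delta_{0}$:
\[
y\in x\land\forall v\in x\,D(v)\to D(y),
\qquad
\exists y\,[(y\in x\to D(y))\to\forall v\in x\,D(v)].
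\]
Each is either a true $\Delta_{0}$-formula or of the form $\exists y\,D'$ with $D'\in\Delta_{0}$.
In the second case parameters from $L_{a}$ have a witness in the level $\max(a,\omega)+1$.
Apply (\ref{eq:S1}).

\medskip
\noindent{\bf Case 7}. The axiom (\ref{eq:SB}).
Let $u,\vec w\in L_{a}$, and let $f$ be the challenge in (\ref{eq:S2}).
Respond with $c=J_{\varphi}(a,f)+1$.
Put $\beta=|J_{\varphi}(a,f)|$, $c'=c$ and $z=L_{\beta}$. Then $z\in L_{c'}$.
Suppose $\varphi(v,\vec w,y)$ with $v\in u$ and $y\in L_{fc'}$.
Since $v\in L_{a}$ and $\beta$ is stable by Lemma \ref{lem:J}, there is a $y'\in z$ with $\varphi(v,\vec w,y')$.

\medskip
\noindent{\bf Case 8}. The rule from $\lnot\forall y(y\notin x\lor A(y))\lor A(x)$ to $A(x)$.
This rule for all formulas yields the Foundation schema.
Fix $a$, and values in $L_{a}$ for the other free variables.
Let $s$ be the part of a bound for the premise which responds to $A(x)$.
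Then for all $f,b$ and all $x\in L_{a}$,
\begin{equation}\label{eq:step}
\forall e\,\forall b'\,\forall y\in x\,A_{*}(b';feb';y)\ \to\ A_{*}(b;safb;x),
\end{equation}
because the hypothesis refutes the interpretation of the first disjunct.

Put $G=\lambda k.\,sa(\lambda e.k)$ and $h_{c}=\It(G,c)$.
We show by induction on $|c|$ that $A_{*}(b;h_{c}b;x)$ for all $b$ and all $x\in L_{a}$ of rank $|c|$.
Let $k=\sup_{m}h_{c\upharpoonright m}$, so that $h_{c}=Gk$.
Each $y\in x$ lies in $L_{a}$ and has rank $|c\rst m|$ for some $m$.
By IH and (\ref{eq:mon}), $A_{*}(b';kb';y)$ for all $b'$.
Now (\ref{eq:step}) with $f=\lambda e.k$ gives $A_{*}(b;h_{c}b;x)$.

Every $x\in L_{a}$ has rank below $|a|$.
By Lemma \ref{lem:It} and (\ref{eq:mon}), $\lambda a.h_{a}$ is a bound for $A(x)$.
\eprf

\subsection{The lower bound concluded}

\noindent{\it Proof} of Theorem \ref{th:lower}.
Let $\PBI$ prove $\forall Z\exists Y\,F(Z,Y)$ with $F\in\Pi^{1}_{1}$.
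By the normal form theorem, $F(Z,Y)$ says that a tree $T^{Z,Y}$ has no infinite path.
The theory $\KPS$ proves the given sentence by Theorem \ref{th:KPS}.
It also proves that every tree on $\omega$ without a path has a rank function.
So it proves
\[
\lnot(w=\omega\land z\subseteq w)\lor\exists y\,D(w,z,y),
\]
where $D\in\Delta_{0}$, and $\exists y\,D$ says that there are a set $Y\subseteq\omega$ and an ordinal-valued rank function on $T^{z,Y}$.
By Lemma \ref{lem:sound} this formula has a bound $t$.

Argue in $\T+\UMIDN$, and let $Z$ be given.
Let $a$ be a code for $\omega+1$, so that $\omega,Z\in L_{a}$.
By (\ref{eq:S1}) some $y\in L_{ta}$ satisfies $D(\omega,Z,y)$.
Thus there is a set $Y$ of numbers for which $T^{Z,Y}$ has a rank function.
This tree has no path, and $F(Z,Y)$ holds.
\eprf

Theorem \ref{th:main} follows from Theorems \ref{th:lower} and \ref{th:upper}, since well-foundedness of a computable ordering is a $\Pi^{1}_{1}$-statement.

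Finally take $Z=\emptyset$.
For a closed term $t$ of type $o$, let $\|t\|$ be its order type in the model of Section \ref{sect:model}, built in the actual universe.

\begin{corollary}\label{cor:sigma}
The least $\gamma$ such that $L_{\gamma}$ satisfies every $\Sigma_{1}$-sentence provable in $\KPS$ is the supremum of the $\|t\|$ over all closed terms $t$ of type $o$.
\end{corollary}
\bprf
By Lemma \ref{lem:sound} and (\ref{eq:S1}), each such sentence has a witness in some $L_{\|t\|}$.
Conversely let $t$ be a closed term of type $o$.
By Section \ref{sect:model}, $\KPS$ proves the $\Sigma_{1}$-sentence saying that there is an ordinal isomorphic to a well-ordering named by $t$.
If this sentence holds in $L_{\gamma}$, then $\|t\|<\gamma$ by upward persistence and Lemma \ref{lem:names}(\ref{lem:names.1}).
\eprf

\end{document}
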